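\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{\sc Theorem}
\newtheorem{Lemma}{\sc Lemma}
\newtheorem{Proposition}{\sc Proposition}
\newtheorem{Definition}{\sc Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\fS}{\mathfrak S}
\newcommand{\Co}{C_{\cdot 0}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{EXISTENCE AND LENGTH OF QUASI-FREE RESOLUTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

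\begin{abstract}
The separable Hilbert modules over $\cA(\Omega)$ which have resolutions by
quasi-free modules are determined, for an arbitrary bounded domain $\Omega$ in
$\C^m$. It is shown that a topologically exact resolution exists if and only if
the module is absolutely continuous, and that an exact one exists if and only if
the module is of class $\Co$. In the second case the maps can be taken to be
partial isometries, and in both cases two quasi-free modules suffice. This
answers questions of Douglas and Misra. The two criteria are unchanged if the
generators of a quasi-free module are required to give a Riesz basis in every
fiber. For that narrower class an analogue of Hilbert's syzygy theorem is proved
on the polydisk, with the optimal length $m$.
\end{abstract}

\maketitle

\section{Introduction}

Every module over a ring has a free resolution. For Hilbert modules over a
function algebra there is no such formal argument, since the algebra is not
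itself a Hilbert space. Douglas and Misra \cite{DM} proposed to replace the free
modules by those of their Hilbert space completions which are still spaces of
holomorphic functions, and called these quasi-free. Their main theorems provide
a weak, that is, topologically exact, quasi-free resolution for a module in any
of three classes: the class (PS) of modules spanned by generalized eigenvectors
of the adjoint action, the class (SM) of smooth modules, and the almost
compactly supported modules. They asked for an intrinsic description of the
modules having weak resolutions, and of those having exact ones. In particular,
they asked whether the condition $\Co$, which they showed to be necessary for an
exact resolution, is sufficient for either. They also raised the questions of
whether the maps can be partial isometries and whether resolutions terminate.

In this paper we answer these questions on every bounded domain. Exact
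resolutions exist precisely for the modules of class $\Co$, and partial
isometries can always be used (Theorem \ref{exact}). Weak resolutions exist
precisely for the absolutely continuous modules (Theorem \ref{weak}). In both
cases there is a resolution with only two terms. This last fact depends on the
liberal notion of basis adopted in \cite{DM} for modules of infinite rank, so we
also treat the stricter notion mentioned there. The existence theorems hold for
it as well. However, on a domain in $\C^m$ some modules then need $m+1$ terms,
and on the polydisk we show that $m+1$ terms are always enough (Theorem
\ref{syzygy}).

\subsection{\sc Hilbert Modules}
Throughout, $\Omega\subset\C^m$ is a bounded domain and $\cA=\cA(\Omega)$ is the
closure in $C(\overline\Omega)$ of the functions holomorphic near
$\overline\Omega$. All Hilbert spaces are separable. A Hilbert module is a
Hilbert space $\cM$ with a bounded unital representation
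$\varphi\mapsto M_\varphi$ of $\cA$. Its {\em bound} $\alpha(\cM)$ is the least
$\alpha\ge1$ such that $\|M_\varphi\|\le\alpha\|\varphi\|$ for all $\varphi$,
and $\cM$ is contractive if $\alpha(\cM)=1$. Complete boundedness is never
assumed. Submodules of Hilbert modules are closed, and module maps between
Hilbert modules are bounded.

For a Hilbert space $E$ we write $\cO(\Omega,E)$ for the Fr\'echet space of
holomorphic $E$-valued functions and $\cA\otimes E$ for the algebraic tensor
product. The Bergman module $\cB$ is the closure of $\cA$ in $L^2(\Omega)$, the
volume being normalized to be one, and $\cB(E)$ is its $E$-valued version.
Finally, $\C_w$ is the one-dimensional module given by evaluation at $w$.

\subsection{\sc Models and Intertwining Maps}
The prototype for Theorem \ref{exact} is the Sz.-Nagy--Foias model \cite{NF},
which resolves a contraction of class $\Co$ by two Hardy modules. In several
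variables, quotients of a prescribed kernel Hilbert space are described by
positivity conditions coming from the kernel (cf.\ \cite{MV}, \cite{AEM}). For
the Drury--Arveson module, Arveson \cite{Ar} obtained finite resolutions in the
finitely generated graded case, while Douglas, Foias and Sarkar \cite{DFS} showed
that for $m>1$ a finite resolution with partially isometric maps must be
trivial. Here there is no positivity hypothesis, and the kernel is built to fit
the module.

Theorem \ref{weak} belongs with results which describe absolute continuity by
intertwining maps. On the disk, such maps are obtained for polynomially bounded
operators from Bourgain's version of Grothendieck's theorem \cite{Bo}, as in
Bercovici and Prunaru \cite{BP}. There are noncommutative results of this kind
due to Davidson, Li and Pitts \cite{DLP} and to Muhly and Solel \cite{MS}. Our
proofs do not use these theorems.

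\section{Quasi-Free Modules}

We use the description of quasi-free modules as function spaces given in
\cite[Proposition 1]{DM}; see also \cite{DM2}. Let $\{e_i\}$ be the standard
basis of $\ell^2_k$, $k\le\infty$.

\begin{Definition}\label{qf}
A Hilbert module $\cR$ is quasi-free of rank $k$ if it can be realized as a
continuously included subspace of $\cO(\Omega,\ell^2_k)$, with the pointwise
action of $\cA$, in which the finite sums $\sum\varphi_ie_i$,
$\varphi_i\in\cA$, form a dense subspace. It is Riesz quasi-free if the
realization can be chosen to contain all constant functions.
\end{Definition}

Let $\cA_z$ be the ideal of functions vanishing at $z\in\Omega$, so that the
fiber $\cR\otimes_{\cA}\C_z$ is $\cR/\overline{\cA_z\cR}$. Evaluation at $z$
factors through the fiber. Hence a quasi-free module has the three properties
listed in \cite[Definition 1]{DM}: the classes of the $e_i$ are linearly
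independent and span a dense subspace of each fiber, the induced maps from the
fibers to $\ell^2_k$ are locally uniformly bounded, and
\begin{equation}\label{separate}
\bigcap_{z\in\Omega}\overline{\cA_z\cR}=\{0\}.
\end{equation}
Only \eqref{separate} is used for the necessity parts of Theorems \ref{exact}
and \ref{weak}, so these theorems hold with either definition.

In the Riesz case the inclusion of the constants is bounded, by the closed graph
theorem. Then $f\mapsto f-f(z)$ is a bounded idempotent with range
$\overline{\cA_z\cR}$. Thus evaluation is an isomorphism of the fiber onto
$\ell^2_k$, and the generators give a Riesz basis in each fiber. For finite $k$
the two notions coincide. For infinite $k$ the wider class has the following
absorption property. The proof adapts the classical construction of a
Markushevich basis (cf.\ \cite[Section 1.f]{LT}).

\begin{Proposition}\label{absorb}
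Let $\cR\subset\cO(\Omega,E)$ be Riesz quasi-free and let $\cK$ be a submodule
in which $\cK_0=\cK\cap(\cA\otimes E)$ is dense. Then
$\cH=\cK\oplus\cB(\ell^2)$ is quasi-free.
\end{Proposition}

\begin{proof}
Let $\mu_n,\kappa_n:\cH\to\cO(\Omega)$ be the coordinates of the first and
second components with respect to orthonormal bases of $E$ and $\ell^2$. They
are continuous $\cA$-linear maps which together separate the points of $\cH$.
Let $\Lambda$ be the set of their finite $\cA$-linear combinations. Put
$h_n=0\oplus e_n$ and $\cD=\cK_0+\sum_n\cA h_n$, an algebraic sum which is dense
in $\cH$. Each element of $\Lambda$ maps $\cD$ into $\cA$ and annihilates $h_N$
for all large $N$. Each element of $\cD$ is annihilated by $\kappa_N$ for all
large $N$.

Let $d_1,d_2,\ldots$ list a countable dense subset of $\cD$, and let
$\nu_1,\nu_2,\ldots$ list the $\mu_n$ and $\kappa_n$, with every item repeated
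infinitely often in both lists. We construct $f_i\in\cD$ and
$\lambda_i\in\Lambda$ with $\lambda_i(f_j)=\delta_{ij}$. Given these for
$i\le 2n-2$, take $N$ so large that $\kappa_N$ annihilates $d_n$ and the $f_i$,
and the $\lambda_i$ annihilate $h_N$. Set
$$
f_{2n-1}=d_n-\sum_{i\le 2n-2}\lambda_i(d_n)f_i+\frac1n h_N,\qquad
\lambda_{2n-1}=n\kappa_N .
$$
Next take $N'$ so large that $\kappa_{N'}$ annihilates $f_1,\ldots,f_{2n-1}$,
and $\nu_n,\lambda_1,\ldots,\lambda_{2n-1}$ annihilate $h_{N'}$. Set
$$
f_{2n}=nh_{N'},\qquad
\lambda_{2n}=\nu_n-\sum_{i\le 2n-1}\nu_n(f_i)\lambda_i+\frac1n\kappa_{N'} .
$$
Both steps preserve the relations $\lambda_i(f_j)=\delta_{ij}$. The distance
from $d_n$ to $\sum\cA f_i$ is at most $1/n$, so the $f_i$ generate $\cH$. If all
the $\lambda_i$ annihilate $g$, then $\|\nu_n(g)\|_{\cB}\le\|g\|/n$ for every
$n$, and hence $g=0$.

Finally, let $\{K_i\}$ be a compact exhaustion of $\Omega$ and choose $c_i>0$
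such that $c_i|\lambda_i(g)|\le2^{-i}\|g\|$ on $K_i$ for all $g\in\cH$. Then
$g\mapsto(c_i\lambda_i(g))_i$ is a continuous $\cA$-linear injection of $\cH$
into $\cO(\Omega,\ell^2)$ which takes $f_i/c_i$ to $e_i$.
\end{proof}

\section{Regular Modules}

A {\em resolution} of $\cM$ is an exact sequence of module maps
$$
0\longleftarrow\cM\stackrel{X_0}{\longleftarrow}\cR_0
\stackrel{X_1}{\longleftarrow}\cR_1\stackrel{X_2}{\longleftarrow}\cdots
$$
in which each $\cR_k$ is quasi-free or zero. It is {\em strong} if the $X_k$ are
partial isometries. For a {\em weak resolution} one requires only that the range
of $X_0$ be dense in $\cM$ and that of $X_{k+1}$ be dense in $\ker X_k$. The
{\em length} is at most $n$ if $\cR_k=0$ for $k>n$. As in \cite{DM}, $\cM$ is
{\em regular} if it is the range of a module map defined on a quasi-free module,
and {\em weakly regular} if it is the closure of such a range.

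\begin{Definition}
A Montel sequence is a bounded sequence $\{\varphi_n\}$ in $\cA$ which tends to
zero pointwise on $\Omega$. A functional $\ell\in\cA^*$ is Henkin if
$\ell(\varphi_n)\to0$ for every Montel sequence. A Hilbert module is absolutely
continuous if $M_{\varphi_n}\to0$ in the weak operator topology for every Montel
sequence, and of class $\Co$ if $M_{\varphi_n}^*\to0$ in the strong operator
topology for every Montel sequence.
\end{Definition}

The first two terms are borrowed from function theory on the ball
\cite[Chapter 9]{Ru}, and the class $\Co$ is that of \cite[Definition 3]{DM}. A
module of class $\Co$ is absolutely continuous. Both properties pass to
submodules, quotients, equivalent norms and direct sums of modules with a common
bound. The first half of the next statement is \cite[Proposition 2]{DM}.

\begin{Proposition}\label{necessary}
A regular module, and in particular a quasi-free one, is of class $\Co$. A
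weakly regular module is absolutely continuous.
\end{Proposition}

\begin{proof}
If $\cR$ is quasi-free, then $M_\varphi^*$ is the scalar $\overline{\varphi(z)}$
on $(\cA_z\cR)^\perp$. These spaces span $\cR$ by \eqref{separate}, so $\cR$ is
of class $\Co$. Let $X:\cR\to\cM$ be a module map and $\{\varphi_n\}$ a Montel
sequence. Then $X^*M_{\varphi_n}^*g=M_{\varphi_n}^*X^*g\to0$ for $g\in\cM$. If
$X$ is onto, then $X^*$ is bounded below and $M_{\varphi_n}^*g\to0$. If $X$ has
dense range, then the bounded sequence $M_{\varphi_n}^*g$ tends weakly to zero.
\end{proof}

We prepare for the converses with four lemmas. The first shows that a surjection
can always be made into a co-isometry.

\begin{Lemma}\label{coisometry}
Let $X:\cR\to\cM$ be a surjective map of Hilbert modules whose bounds are less
than $\beta$. There is an equivalent Hilbert norm on $\cR$, with bound less than
$\beta$, for which $X$ is a co-isometry.
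\end{Lemma}

\begin{proof}
Let $\sigma$ be a bounded linear right inverse of $X$. For $\tau>0$, transfer
the norm of $\cM\oplus\ker X$ to $\cR$ by the isomorphism
$f\mapsto Xf\oplus\tau(f-\sigma Xf)$. Then $X$ becomes the first coordinate
projection. The action of $\varphi$ is given by a triangular matrix, whose
diagonal entries are the actions on $\cM$ and $\ker X$ and whose remaining entry
is $\tau(M_\varphi\sigma-\sigma M_\varphi)$. It suffices to take $\tau$ small.
\end{proof}

\begin{Lemma}\label{henkin}
Let $\ell$ be a Henkin functional.
\begin{enumerate}
\item[\rm(i)] $\ell$ is a norm limit of linear combinations of evaluations at
points of $\Omega$.
\item[\rm(ii)] There is a vector $f$ in a contractive, absolutely continuous
module such that $\|f\|\le\|\ell\|$ and $|\ell(\varphi)|\le\|\varphi f\|$ for
$\varphi\in\cA$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Let $\{w_i\}$ be dense in $\Omega$, and suppose that $\ell$ is at distance
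$\delta>0$ from the span of the evaluations. By the Hahn--Banach theorem, $\ell$
has norm at least $\delta$ on the functions vanishing at $w_1,\ldots,w_n$.
Choose such a function $\varphi_n$ with $\|\varphi_n\|\le1$ and
$|\ell(\varphi_n)|\ge\delta/2$. By equicontinuity $\{\varphi_n\}$ is a Montel
sequence, a contradiction.

(ii) By the Hahn--Banach and Riesz theorems,
$\ell(\varphi)=\langle\varphi,h\rangle_{L^2(\mu)}$ for a probability measure
$\mu$ on $\overline\Omega$ and a function $h$ with $|h|=\|\ell\|$. Let $\cG$
consist of the $g\in L^2(\mu)$ for which
$\varphi\mapsto\langle\varphi,g\rangle$ is Henkin. This is a closed subspace
containing $h$. It is invariant under $M_\psi^*$ for $\psi\in\cA$, because
multiplication by $\psi$ preserves Montel sequences. Thus $\cG$, with the
compressed action, is a contractive quotient module of $L^2(\mu)$. Put
$f=\|\ell\|P_{\cG}1$. Then
$|\ell(\varphi)|=|\langle P_{\cG}\varphi,h\rangle|\le\|\varphi f\|$. For a
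Montel sequence $\{\varphi_n\}$, $\psi\in\cA$ and $g\in\cG$ we have
$\langle\varphi_n\psi f,g\rangle=\|\ell\|\langle\varphi_n\psi,g\rangle\to0$.
Hence the submodule of $\cG$ generated by $f$ is absolutely continuous.
\end{proof}

The other two lemmas exploit the compactness contained in the condition $\Co$.
Geometric weights along a chain of subspaces, as used below, are familiar from
the study of invariant operator ranges (cf.\ \cite{Fo}).

\begin{Lemma}\label{chain}
Let $\cN$ be of class $\Co$, $y\in\cN$ and $\eta>0$. There are orthogonal
projections $P_0\le P_1\le\cdots$ of finite rank such that $P_0y=y$ and, for all
$k$,
\begin{equation}\label{almost}
\|(I-P_{k+1})M_\varphi^*P_k\|\le\eta\|\varphi\|,\qquad\varphi\in\cA .
\end{equation}
\end{Lemma}

\begin{proof}
Any sequence in the unit ball of $\cA$ has a subsequence $\{\varphi_n\}$ which
converges pointwise on $\Omega$. For $v\in\cN$ the sequence $M_{\varphi_n}^*v$
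is then Cauchy, since the difference of any two subsequences of $\{\varphi_n\}$
is a Montel sequence. Therefore, when $P_k$ has finite rank, the set
$\{M_\varphi^*P_kv:\|\varphi\|\le1,\ \|v\|\le1\}$ is totally bounded. Obtain the
range of $P_{k+1}$ by adjoining a finite $\eta$-net for this set to the range of
$P_k$.
\end{proof}

\begin{Lemma}\label{weight}
Let $\cN$ be a Hilbert module, $0<r<1$ and $N\ge1$. Let
$P_0\le\cdots\le P_N=I$ be orthogonal projections satisfying \eqref{almost} for
$k<N$. Then $\cN$ has an equivalent Hilbert norm $\|\cdot\|'$, with bound at most
$$
\alpha(\cN)/r+2N\eta r^{-N},
$$
such that $\|P_0f\|\le\|f\|'$ for all $f$, and $\|f\|'=r^N\|f\|$ whenever
$P_{N-1}f=0$.
\end{Lemma}

\begin{proof}
Put $Q_0=P_0$, $Q_k=P_k-P_{k-1}$, $W=\sum_{k=0}^Nr^kQ_k$ and $\|f\|'=\|Wf\|$.
Only the bound needs proof. For $\|\varphi\|\le1$ write $M_\varphi=B+C$, where
$C=\sum_{j=2}^NP_{j-2}M_\varphi Q_j$. Taking adjoints in \eqref{almost} gives
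$\|C\|\le N\eta$, so $\|WCW^{-1}\|\le N\eta r^{-N}$. Since $Q_iBQ_j=0$ for
$i\le j-2$, the function
$$
G(\zeta)=\sum_{i,j}\zeta^{\,i-j+1}Q_iBQ_j
$$
is a polynomial. For $|\zeta|=1$ the operator $G(\zeta)$ is unitarily equivalent
to $\zeta B$. The maximum principle now yields
$r\|WBW^{-1}\|=\|G(r)\|\le\|B\|\le\alpha(\cN)+N\eta$.
\end{proof}

\section{Construction of Resolutions}

The construction in \cite{DM} adds a quasi-free norm to the seminorm which $\cM$
induces on a free module. The hypotheses made there guarantee that point
evaluations separate the vectors of the resulting completion. We start in the
same way, but then add infinitely many small seminorms, chosen so as to force
this separation.

Let $F$ be an algebraic module over a dense unital subalgebra of $\cA$,
generated by a subspace $E$ which is a Hilbert space. In this section
$F=\cA\otimes E$. A {\em module seminorm} is a seminorm $p$ on $F$, coming from
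a semi-inner product, such that $p(\varphi u)\le\alpha\|\varphi\|p(u)$ for some
$\alpha$, and
$$
[p]:=\sup\{p(x):x\in E,\ \|x\|\le1\}<\infty .
$$
The Hausdorff completion $F_p$ is a separable Hilbert module. We write
$\alpha(p)=\alpha(F_p)$, and say that $p$ is absolutely continuous or of class
$\Co$ if $F_p$ is. If $\sum[p_n]^2$ and $\sup\alpha(p_n)$ are finite, then
$q=(\sum p_n^2)^{1/2}$ is a module seminorm and $F_q$ is a submodule of
$\bigoplus F_{p_n}$. Thus $\alpha(q)\le\sup\alpha(p_n)$, and $q$ has either of
the two properties if all the $p_n$ do.

\begin{Lemma}\label{exhaust}
Let $\fS$ be a set of module seminorms with a common bound, closed under
positive multiples, and let $\cI$ be a set of linear functionals on $F$. Assume
that
\begin{enumerate}
\item[$(*)$] for every $s\in\fS$, every linear functional $L$ with $|L|\le s$
and every $\eps>0$, there are $L'\in\cI$ and $s'\in\fS$ with $|L-L'|\le s'$ and
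$[s']\le\eps$.
\end{enumerate}
Let $\delta>0$, and let $p_0\in\fS$ be such that each member of $\cI$ is
$p_0$-continuous. Then there are $p_1,p_2,\ldots\in\fS$ with
$[p_n]\le2^{-n}\delta$ such that $\cI$ separates the points of $F_q$, where
$q^2=\sum_{n\ge0}p_n^2$.
\end{Lemma}

\begin{proof}
Fix a sequence $(a_n,b_n)$, $n\ge1$, with $a_n<n$, in which every pair of
nonnegative integers occurs infinitely often. As soon as $p_a$ has been chosen,
select a dense sequence $\{L_{a,b}\}_{b\ge0}$ in the unit ball of $F_{p_a}^*$.
At step $n$, apply $(*)$ to $L_{a_n,b_n}$ with $\eps=2^{-n}\delta/n$ and put
$p_n=ns'$. This gives $[p_n]\le2^{-n}\delta$ and an $L_n'\in\cI$ with
$|L_{a_n,b_n}-L'_n|\le p_n/n$.

These inequalities extend to $F_q$. If $f\in F_q$ is annihilated by $\cI$, then
for each $(a,b)$ we have $|L_{a,b}(f)|\le\|f\|/n$ for infinitely many $n$. So
every coordinate of $f$ in $\bigoplus F_{p_a}$ is zero.
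\end{proof}

We apply the lemma first with $E=\C$.

\begin{Proposition}\label{rankone}
Let $p$ be an absolutely continuous module seminorm on $\cA$, and let
$\delta>0$. There is a module norm $q\ge p$, with $\alpha(q)\le\alpha(p)$ and
$q(1)\le p(1)+2\delta$, whose completion is a quasi-free module of functions in
$\cO(\Omega)$.
\end{Proposition}

\begin{proof}
Let $\fS$ consist of the absolutely continuous module seminorms with bound at
most $\alpha(p)$, and let $\cI$ be the span of the evaluations at points of
$\Omega$. A functional $L$ dominated by $s\in\fS$ has the form
$L(\varphi)=\langle M_\varphi1,y\rangle$ in the completion for $s$, so it is
Henkin. Lemma \ref{henkin}(i) gives $L'\in\cI$ with $\|L-L'\|\le\eps$. Lemma
\ref{henkin}(ii), applied to $L-L'$, gives the seminorm
$s'(\varphi)=\|\varphi f\|$ required in $(*)$. Now use Lemma \ref{exhaust} with
$p_0^2=p^2+\delta^2\|\cdot\|_{\cB}^2$. The completion for $q$ maps continuously
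into $\cB$, and the map is injective because $\cI$ separates points.
\end{proof}

To obtain a surjection, we must control the norms of all the constant functions
at once when $E$ is infinite dimensional. This is the role of the class $\Co$.

\begin{Proposition}\label{cover}
Let $p$ be a module seminorm of class $\Co$ on $F=\cA\otimes E$, and let
$\beta>\alpha(p)$. There is a module norm $q\ge p$ with $\alpha(q)<\beta$ such
that the inclusion of $F$ in $\cO(\Omega,E)$ extends to a continuous injection
of $F_q$. In particular, $F_q$ is Riesz quasi-free.
\end{Proposition}

\begin{proof}
Fix $\gamma$ with $\alpha(p)<\gamma<\beta$. Let $\fS$ consist of the module
seminorms of class $\Co$ with bound less than $\gamma$. Let $\cI$ be the span of
the functionals $u\mapsto\langle u(z),x\rangle$, for $z\in\Omega$ and $x\in E$.
Once $(*)$ is verified, the result follows from Lemma \ref{exhaust} with
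$p_0^2=p^2+\|\cdot\|^2_{\cB(E)}$.

Let $s$, $L$ and $\eps$ be given. Put $\cN=F_s$, let $\Gamma:F\to\cN$ be the
canonical map, and write $L(u)=\langle\Gamma u,y\rangle$ with $\|y\|\le1$.
Choose $r<1$ with $\alpha(s)/r<\gamma$, then $N\ge1$ with $r^N[s]\le\eps$, and
then $\eta>0$ with $\alpha(s)/r+2N\eta r^{-N}<\gamma$. Take
$P_0,\ldots,P_{N-1}$ from Lemma \ref{chain}, put $P_N=I$, and let $\|\cdot\|'$
be the norm of Lemma \ref{weight}. Since $P_0y=y$, we have
$|L(u)|\le\|\Gamma u\|'$.

The closed subspace $E_0=\{x\in E:P_{N-1}\Gamma x=0\}$ has finite codimension.
Let $Q$ be the orthogonal projection onto $E_0$, and let $x_1,\ldots,x_d$ be an
orthonormal basis of $E_0^\perp$. For $u\in F$ put
$u_i=\langle u(\cdot),x_i\rangle\in\cA$. Then
$$
L(u)=L((1\otimes Q)u)+\sum_{i=1}^d\ell_i(u_i),\qquad
\ell_i(\varphi)=\langle\varphi\,\Gamma x_i,y\rangle .
$$
The first term is dominated by $s_0(u)=\|\Gamma(1\otimes Q)u\|'$. This seminorm
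belongs to $\fS$, and $[s_0]\le r^N[s]\le\eps$ by the definition of $E_0$.

Each $\ell_i$ is Henkin. By Lemma \ref{henkin} and Proposition \ref{rankone},
there are a linear combination $\ell_i'$ of evaluations and a contractive
quasi-free norm $q_i$ on $\cA$ such that $|\ell_i-\ell_i'|\le q_i$ and
$q_i(1)\le\eps/d$. Being quasi-free, $q_i$ is of class $\Co$. Set
$$
L'(u)=\sum_{i=1}^d\ell'_i(u_i),\qquad
s'(u)^2=2s_0(u)^2+2d\sum_{i=1}^dq_i(u_i)^2 .
$$
Then $L'\in\cI$, $s'\in\fS$, $|L-L'|\le s'$ and $[s']\le2\eps$. Since $\eps$ is
arbitrary, $(*)$ holds.
\end{proof}

We can now prove the two main theorems.

\begin{Theorem}\label{exact}
For a Hilbert module $\cM$ over $\cA(\Omega)$, where $\Omega$ is any bounded
domain, the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $\cM$ is of class $\Co$;
\item[\rm(b)] $\cM$ is regular;
\item[\rm(c)] $\cM$ has a strong resolution by Riesz quasi-free modules;
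\item[\rm(d)] $\cM$ has a strong resolution
$0\leftarrow\cM\leftarrow\cR_0\leftarrow\cR_1\leftarrow0$ by quasi-free modules.
\end{enumerate}
For any $\beta>\alpha(\cM)$, the modules in {\rm(c)} and {\rm(d)} can be chosen
with bounds less than $\beta$.
\end{Theorem}

\begin{proof}
Each of (c) and (d) implies (b), which implies (a) by Proposition
\ref{necessary}. Assume (a). Let $E$ be the underlying Hilbert space of $\cM$,
and define $X:\cA\otimes E\to\cM$ by $X(\varphi\otimes x)=\varphi x$. Apply
Proposition \ref{cover} to $p(u)=\|Xu\|$. Then $X$ extends to the Riesz
quasi-free module $\cR=F_q$, and it is onto because $X(1\otimes x)=x$. By Lemma
\ref{coisometry} we may suppose that $X$ is a co-isometry and
$\alpha(\cR)<\beta$. The kernel $\cK$ of $X$ is again of class $\Co$, with bound
less than $\beta$. Repeating the argument on the successive kernels gives (c).

The map $f\mapsto f-1\otimes Xf$ is a bounded idempotent of $\cR$ onto $\cK$
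which preserves $\cA\otimes E$. Hence $\cK\cap(\cA\otimes E)$ is dense in $\cK$.
By Proposition \ref{absorb}, the sequence
$$
0\longleftarrow\cM\stackrel{(X,0)}{\longleftarrow}\cR\oplus\cB(\ell^2)
\longleftarrow\cK\oplus\cB(\ell^2)\longleftarrow0,
$$
with the inclusion as its second map, is a resolution as in (d).
\end{proof}

\begin{Theorem}\label{weak}
For a Hilbert module $\cM$ over $\cA(\Omega)$, where $\Omega$ is any bounded
domain, the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $\cM$ is absolutely continuous;
\item[\rm(b)] $\cM$ is weakly regular;
\item[\rm(c)] $\cM$ has a weak resolution by Riesz quasi-free modules with
bounds at most $\alpha(\cM)$;
\item[\rm(d)] $\cM$ has a weak resolution of length at most one by quasi-free
modules.
\end{enumerate}
If $\cM$ has $k$ generators, then $\cR_0$ in {\rm(c)} can be chosen of rank $k$.
\end{Theorem}

\begin{proof}
As before, we need only deduce (c) and (d) from (a). Let $f_1,f_2,\ldots$ be $k$
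generators of norm at most one, $k\le\infty$. Apply Proposition \ref{rankone},
with $\delta=1/2$, to
$$
p_i(\varphi)^2=\|\varphi f_i\|^2+\|\varphi\|_{\cB}^2,
$$
and let $\cR$ be the direct sum of the $k$ completions obtained. Their norms all
dominate the Bergman norm, and in each of them $\|1\|\le3$. So $\cR$ is Riesz
quasi-free of rank $k$, and $\alpha(\cR)\le\alpha(\cM)$. The formula
$X(\sum\varphi_ie_i)=\sum2^{-i}\varphi_if_i$ defines a contractive module map
$X:\cR\to\cM$ with dense range. Its kernel is absolutely continuous, so
repetition gives (c).

The quotient $\cR/\ker X$ is regular and maps injectively onto a dense subspace
of $\cM$. Composing this map with the resolution of $\cR/\ker X$ given by
Theorem \ref{exact}(d), we obtain (d).
\end{proof}

\section{Length of Resolutions}

Theorem \ref{exact}(d) cannot be shortened unless $\cM$ is itself quasi-free.
For Riesz quasi-free modules the dimension of the domain intervenes, as it does
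in algebra.

\begin{Proposition}\label{lower}
For $w\in\Omega\subset\C^m$, every resolution of $\C_w$ by Riesz quasi-free
modules has length at least $m$.
\end{Proposition}

\begin{proof}
Let $\cR_k\subset\cO(\Omega,E_k)$ be the terms. For $k\ge1$ and $x\in E_k$ put
$\Theta_k(z)x=(X_kx)(z)$, and put $\theta=X_0|_{E_0}$. The $\Theta_k$ are
holomorphic operator functions. By density, $X_kf=\Theta_kf$ and
$X_0f=\theta(f(w))$. Thus $\Theta_k\Theta_{k+1}=0$ and $\theta\Theta_1(w)=0$.
Consequently the spaces of formal power series $\cF_k=E_k[[z-w]]$ form a complex
of $\C[z]$-modules, and Taylor expansion factors the augmentation as
$\cR_\bullet\to\cF_\bullet\to\C_w$.

Tensor these three complexes over $\C[z]$ with the Koszul complex of
$z_1-w_1,\ldots,z_m-w_m$, and take homology in total degree $m$. Since the
resolution is exact, the composite induces an isomorphism onto the $m$th Koszul
homology of $\C_w$, which is $\C$. So the middle group is nonzero. But the
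$z_i-w_i$ form a regular sequence on $\cF_k$ with quotient $E_k$. The middle
group is therefore the $m$th homology of $(E_\bullet,\Theta_\bullet(w))$, and
$E_m\ne0$.
\end{proof}

For the rest of this section $\Omega=\D^m$, so that the polynomial algebra $\cP$
is dense in $\cA$. We show that length $m$ suffices. The underlying algebra is
the usual construction of the Koszul resolution by successive mapping cones
(for Fr\'echet modules, cf.\ \cite{EP}). The task is to find Hilbert norms, and
we do so for one variable at a time.

Fix $j\le m$. For a Hilbert module $\cC$, let $\cC[t]\subset\cO(\D,\cC)$ be the
space of $\cC$-valued polynomials. Make both spaces into $\cP$-modules by
letting $z_j$ act as multiplication by $t$, and the other variables act on the
values. A {\em $j$-completion} of $\cC$ is a Hilbert module $\cC'$ of class
$\Co$ with inclusions of $\cP$-modules
$$
\cC[t]\subset\cC'\subset\cO(\D,\cC),
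$$
the first dense and the second continuous. Define the $\cP$-linear map
$X:\cC[t]\to\cC$ by $X(\sum t^nx_n)=\sum T^nx_n$, where $T$ is the action of
$z_j$ on $\cC$.

\begin{Lemma}\label{onevariable}
Let $\cC$ be of class $\Co$, let $p$ be a module seminorm of class $\Co$ on
$F=\cC[t]$, with $E=\cC$, and let $\beta>\max\{\alpha(\cC),\alpha(p)\}$. There
is a $j$-completion $\cC'$ of $\cC$, with bound less than $\beta$ and norm
dominating $p$, such that $X$ extends to a module map of $\cC'$ onto $\cC$ whose
kernel is isomorphic to a $j$-completion of $\cC$.
\end{Lemma}

\begin{proof}
Fix $\gamma$ with $\max\{\alpha(\cC),\alpha(p)\}<\gamma<\beta$. Let $\fS$
consist of the module seminorms of class $\Co$ on $F$ with bound less than
$\gamma$, and let $\cI$ consist of the restrictions to $F$ of the continuous
functionals on $\cO(\D,\cC)$.

We first construct $p_0$. For $u\in F$ there is a unique $Du\in F$ with
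\begin{equation}\label{divide}
u=Xu+(t-T)Du .
\end{equation}
For $w\in\D$, let $\varphi^w$ be obtained from $\varphi$ by setting $z_j=w$, and
let $\varphi^{[w]}=(\varphi-\varphi^w)/(z_j-w)$. Both operations map $\cA$ into
itself and preserve Montel sequences. Moreover, $\|\varphi^w\|\le\|\varphi\|$
and $\|\varphi^{[w]}\|\le2\|\varphi\|/(1-|w|)$. Direct calculation gives
\begin{align*}
(\varphi\psi)^{[w]}&=\varphi^w\psi^{[w]}+\varphi^{[w]}\psi,\\
D(\varphi u)(w)&=\varphi^w\,Du(w)+\varphi^{[w]}Xu\qquad(\varphi\in\cP),
\end{align*}
where the right side of the second line uses the action on $\cC$. Give $\D$
normalized area measure and let $\tau>0$. By the first identity,
$$
\varphi\cdot(x,g)=\bigl(\varphi x,\
w\mapsto\varphi^wg(w)+\tau(1-|w|)\varphi^{[w]}x\bigr)
$$
is a module action on $\cC\oplus L^2(\D,\cC)$. Its bound is at most
$(1+2\tau)\alpha(\cC)$, which is less than $\gamma$ for small $\tau$. It is of
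class $\Co$, by dominated convergence applied to the three entries of the
adjoint. By the second identity, $u\mapsto(Xu,\tau(1-|w|)Du(w))$ is a
$\cP$-linear map into this module. Hence
$$
p_0(u)^2=p(u)^2+\|Xu\|^2+\tau^2\int_{\D}(1-|w|)^2\|Du(w)\|^2\,dA(w)
$$
defines a member of $\fS$. The maps $X:F\to\cC$ and $D:F\to\cO(\D,\cC)$ are
$p_0$-continuous. By \eqref{divide}, so is the inclusion of $F$ in
$\cO(\D,\cC)$.

Next we verify $(*)$. Given $s$, $L$ and $\eps$, write
$L(u)=\langle\Gamma u,y\rangle$, where $\Gamma:F\to\cN=F_s$ is the canonical map
and $\|y\|\le1$. Choose $r$, $N$ and $\eta$ in turn so that
$$
\alpha(s)/r<\gamma,\qquad 2r^N[s]\le\eps,\qquad
\alpha(s)/r+4N\eta r^{-N}<\gamma,
$$
and take $P_0,\ldots,P_{N-1}$ from Lemma \ref{chain}. For $0<\rho<1$, let
$\varphi_\rho$ and $u_\rho$ be obtained by the substitutions
$z_j\mapsto\rho z_j$ and $t\mapsto\rho t$. If $\|\varphi_n\|\le1$ and
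$\rho_n\to1$, then $\varphi_n-(\varphi_n)_{\rho_n}$ is a Montel sequence. Since
$P_{N-1}$ has finite rank, we can therefore fix $\rho$ such that
\begin{equation}\label{dilate}
\|M^*_{\varphi-\varphi_\rho}P_{N-1}\|\le\eta\|\varphi\|,\qquad\varphi\in\cA .
\end{equation}
Put $L'(u)=L(u_\rho)$. Then $L'\in\cI$, because
$|L'(\sum t^nx_n)|\le\alpha(s)[s]\sum\rho^n\|x_n\|$.

Let $\widetilde\cN$ be $\cN\oplus\cN$ with the action
$M_\varphi\oplus M_{\varphi_\rho}$. It is of class $\Co$ and has bound
$\alpha(s)$. The map $\widetilde\Gamma u=(\Gamma u,\Gamma u_\rho)$ is
$\cP$-linear, and
$$
L(u)-L'(u)=\langle\widetilde\Gamma u,(y,-y)\rangle .
$$
For $k<N$ let $\widetilde P_k$ be the projection onto
$\{(v,-v):v\in P_k\cN\}$, and let $\widetilde P_N=I$. Suppose that $k\le N-2$,
$v\in P_k\cN$ and $\|\varphi\|\le1$. By \eqref{almost} and \eqref{dilate}, the
distance from $(M_\varphi^*v,-M_{\varphi_\rho}^*v)$ to the range of
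$\widetilde P_{k+1}$ is at most
$(\sqrt2+1)\eta\|v\|\le2\eta\|(v,-v)\|$. Thus Lemma \ref{weight} applies to
$\widetilde\cN$ with $2\eta$ in place of $\eta$. The seminorm
$s'(u)=\sqrt2\,\|\widetilde\Gamma u\|'$ belongs to $\fS$ and dominates $L-L'$.
For a constant $x$, the vector $\widetilde\Gamma x=(\Gamma x,\Gamma x)$ is
annihilated by $\widetilde P_{N-1}$. Hence $[s']=2r^N[s]\le\eps$, which proves
$(*)$.

Lemma \ref{exhaust} now yields a $j$-completion $\cC'=F_q$. The maps $X$ and $D$
and the identity \eqref{divide} extend to $\cC'$, and $X$ is onto since it fixes
the constants. The bounded idempotent $f\mapsto f-Xf$ shows that $(t-T)\cC[t]$
is dense in $\ker X$. By \eqref{divide}, $D$ is injective on $\ker X$. It takes
$(t-T)u$ to $u$, so it is $\cP$-linear on $\ker X$ and realizes this module as a
$j$-completion of $\cC$.
\end{proof}

\begin{Theorem}\label{syzygy}
Every Hilbert module $\cM$ of class $\Co$ over $\cA(\D^m)$ has a strong
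resolution
$$
0\longleftarrow\cM\longleftarrow\cR_0\longleftarrow\cdots
\longleftarrow\cR_m\longleftarrow0
$$
by Riesz quasi-free modules, with bounds less than any prescribed
$\beta>\alpha(\cM)$. The length $m$ is best possible.
\end{Theorem}

\begin{proof}
Call a module of class $\Co$ {\em $j$-free} if it can be realized as a
continuously included subspace of some $\cO(\D^j,E)$, in which the $E$-valued
polynomials form a dense subspace and $z_1,\ldots,z_j$ act by multiplication.
Thus $\cM$ is $0$-free, $m$-free modules are Riesz quasi-free, and finite direct
sums of $j$-free modules are $j$-free. A $j$-completion $\cC'$ of a
$(j-1)$-free module $\cC$ is $j$-free. Indeed, $\cO(\D,\cC)$ is continuously
included in $\cO(\D^j,E)$, and the polynomials are dense because the maps
$x\mapsto t^nx$ from $\cC$ to $\cC'$ are bounded, by the closed graph theorem.

Suppose that $(\cC_\bullet,\partial)$ is a complex of $(j-1)$-free modules with
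bounds less than $\beta$, in degrees $0,\ldots,j-1$, which resolves $\cM$
exactly. For $j=1$ we take $\cC_0=\cM$. Let $\partial$ act on polynomials
coefficientwise. Apply Lemma \ref{onevariable} to $\cC_0$ with $p=0$, and then
successively to $\cC_k$ with $p(u)=\|\partial u\|_{\cC'_{k-1}}$. The
differential extends to the completions, and we obtain a short exact sequence of
complexes
$$
0\longleftarrow\cC_\bullet\stackrel{X}{\longleftarrow}\cC'_\bullet
\longleftarrow\cC''_\bullet\longleftarrow0
$$
in which $\cC'_k$ and $\cC''_k=\ker X$ are $j$-free. The mapping cone of the
inclusion has terms $\cC'_k\oplus\cC''_{k-1}$, $0\le k\le j$, and differential
$(f,g)\mapsto(\partial f+g,-\partial g)$. The chain map $(f,g)\mapsto Xf$ from
the cone to $\cC_\bullet$ induces an isomorphism on homology. So the cone
resolves $\cM$ by $j$-free modules with bounds less than $\beta$.

After $m$ steps we have a resolution of length at most $m$ by Riesz quasi-free
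modules. To make it strong, apply Lemma \ref{coisometry} successively to
$\cR_0\to\cM$, $\cR_1\to\ker X_0$, and so on. The last assertion follows from
Proposition \ref{lower}.
\end{proof}

\section{Sharpness of the Results}

The classes in Theorems \ref{exact} and \ref{weak} are different. The module
$L^2(\T)$ over $\cA(\D)$ is absolutely continuous, since Montel sequences tend
weak$^*$ to zero in $L^\infty(\T)$. The sequence $\{z^n\}$ shows that it is not
of class $\Co$. Thus the implication from weak regularity to class $\Co$, left
open in \cite{DM}, is false, while the reverse implication is true.

One cannot preserve the bound exactly in Theorem \ref{exact}, as one can in
Theorem \ref{weak}(c). Let $\varphi\in\cA(\D^2)$ act on $\cM=H^2(\D)$ as
multiplication by $\varphi(t,t)$. This module is contractive, and it is of class
$\Co$ because the kernel functions are eigenvectors for the adjoints. Suppose
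that $X:\cR\to\cM$ is a co-isometric module map with $\cR$ contractive, and put
$f=X^*1$. For $i=1,2$ we have $\|z_if\|\le1$ and $X(z_if)=t$, which forces
$z_if=X^*t$. Hence $(z_1-z_2)f=0$ with $f\ne0$, and $\cR$ is not quasi-free.

Infinite rank is also unavoidable in Theorem \ref{exact}, even for a cyclic,
compactly supported module. Let $\cA(\D)$ act on $\cM=\ell^2$ by
$\varphi e_n=\varphi(2^{-n})e_n$. Suppose that $X$ is a module map from a
quasi-free module $\cR\subset\cO(\D,\C^k)$, $k<\infty$, onto $\cM$. There are
functionals $\theta_n$ on $\C^k$ with
$\langle Xf,e_n\rangle=\theta_n(f(2^{-n}))$. Choose $g_n$ with $Xg_n=e_n$. Over
the field of meromorphic functions, finitely many of these, say
$g_1,\ldots,g_N$, span the others. By Cramer's rule there is a single holomorphic
function $\Delta\not\equiv0$ such that every $\Delta g_n$ is a combination of
$g_1,\ldots,g_N$ with holomorphic coefficients. Evaluating at $2^{-n}$ and
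applying $\theta_n$ gives $\Delta(2^{-n})=0$ for all $n>N$, which is impossible.

One question is not settled here. The proof of Theorem \ref{syzygy} uses the
product structure of the polydisk. On other domains, including the ball, Theorem
\ref{exact} supplies resolutions by Riesz quasi-free modules and Proposition
\ref{lower} shows that length $m$ may be needed, but we have not shown that
finite length can always be achieved within this narrower class.

\end{document}
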